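# Inertial Coordination with Observed Play

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inertial coordination games in which agents learn privately about a fundamental and also see noisy signals of what others have done. Without such signals, slow learning selects the risk-dominant action. We show that any informative monitoring overturns this selection in the precise-signal limit, however slow learning is. Under *private* monitoring, history decides limit play on a band of fundamentals. For word of mouth and for noisy statistics, the width of the band is of exact order the square root of the informativeness of monitoring. Under *public* monitoring with Gaussian noise, however large, history decides limit play at every fundamental where there are two equilibria. The first obstruction holds for every information structure: with monitoring, both equilibria of a nearly balanced game are robust to incomplete information.

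## 1 Introduction

People who want to coordinate watch one another. A depositor passes her bank and looks for a queue. A trader reads a report on short positions. A consumer notices which app a friend has installed. Theories that tie the outcome of such episodes to fundamentals rely on contagion: each marginal type is pulled along by the types just beyond her, until the risk-dominant action prevails. Does contagion survive being watched?

We take up this question in the inertial coordination games of Koh, Li and Uzui (2025), henceforth KLU, where contagion unfolds in real time. Payoffs depend on a fundamental and on last period's play, and agents accumulate private signals about the fundamental. KLU show that limit play is risk dominant when posterior precision grows sub-quadratically, and depends on history when it grows super-quadratically.

KLU allow one kind of signal about past play: the probit of the aggregate action plus Gaussian noise. That signal is equivalent to extra information about the fundamental at every state, because it can tell a run by one depositor in a million from a run by one in a billion. Ordinary observations cannot. They say almost nothing unless the fundamental lies near the current margin of contagion. The speed of learning then differs across states and is determined in equilibrium, and beliefs are no longer Gaussian.

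We obtain three results. The first two concern the global games limit of precise initial information.

Theorem 1 treats private monitoring. Contagion stops a positive distance short of risk dominance, for every learning process. When learning is slow, this distance is at most of order $\sqrt I$, where $I$ measures the informativeness of one period's observation. For word of mouth and for noisy statistics the order is exact. If agents see one other agent's action with probability $q$ per period, history decides on a band of width of order $\sqrt q$.

Theorem 2 treats public monitoring. An arbitrarily noisy Gaussian signal of the aggregate action stops contagion almost at once. With probability close to one, agents forever play the best response to initial play. Weak private monitoring therefore perturbs the global games prediction, while weak public monitoring replaces it.

Theorem 3 drops the Gaussian structure. For any prior and any further information, including signals chosen by an adversary who sees the agents' observations, small seeds cannot overturn either equilibrium of a nearly balanced game. The familiar contagion threshold of one half falls strictly below one half.

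Theorems 1 and 3 rest on a simple deviation. An agent who has recently switched can take a second look at the population and undo her switch if the evidence is discouraging. A Bayesian agent does at least as well as any such rule. Summing this comparison over time shows that a whole family of *weighted* potentials serve as Lyapunov functions. Each is maximized at a different threshold, and contagion cannot cross any of these thresholds.

**Related literature.** Contagion arguments go back to Rubinstein (1989) and Carlsson and van Damme (1993); Morris and Shin (2003) survey their use. The critical path theorem of Kajii and Morris (1997) implies that the risk-dominant equilibrium of a two-by-two coordination game is robust to incomplete information, and the other equilibrium is not. Theorem 3 is a dynamic counterpart in which both are robust. Bounding contagion by the *unweighted* potential is a known method (Goles and Olivos, 1980; Morris, 2000; Ui, 2001; Oyama and Takahashi, 2020). Comparing a Bayesian with a simple observational rule follows the improvement principle of Banerjee and Fudenberg (2004). To our knowledge, the weighted potentials are new.

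A second literature makes information in global games endogenous. Angeletos and Werning (2006) restore multiplicity with public signals whose precision about the fundamental rises with private precision. Angeletos, Hellwig and Pavan (2007) do so with the public news that a regime has survived. Dasgupta (2007) uses the private probit signal that KLU adopt. Grafenhofer and Kuhle (2019) find multiplicity in a static game when private signals about actions are precise enough. Our results hold for arbitrarily weak signals about actions, and they measure the resulting history dependence.

Finally, small samples *promote* equilibrium selection when agents treat their latest sample as the population (Sandholm, 2001; Oyama, Sandholm and Tercieux, 2015). We find the opposite for Bayesian agents with perfect recall.

## 2 Model

**Payoffs.** A unit mass of agents choose at each date $t=1,2,\dots$ between a risky action ($a_{it}=1$) and a safe action ($a_{it}=0$). The share choosing the risky action is $\lambda_t$. Initial play $\lambda_0\in(0,1)$ is commonly known. The payoff advantage of the risky action at date $t$ is $u(\theta,\lambda_{t-1})$, where
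$$u(\theta,l):=\theta+l-c .$$
The fundamental $\theta$ has a positive Lipschitz density $g$ on a compact interval $\Theta$ whose interior contains $[c-1,c]$. Let $U$ be the maximum of $|u|$ on $\Theta\times[0,1]$. The risk dominance threshold is $\theta^*:=c-1/2$.

**Timing and information.** At date $t$, agent $i$ receives an independent signal $x_{it}\sim N(\theta,\sigma_t^2)$. Put $\eta_t^{-2}:=\sum_{s\le t}\sigma_s^{-2}$. The precision-weighted average $\mu_{it}\sim N(\theta,\eta_t^2)$ is sufficient for these signals.

She also receives a *monitoring signal* $y_{it}$ with law $K_{\lambda_{t-1}}$, and then acts. She remembers everything. Her action affects neither the aggregate nor what she observes, so she maximizes her current expected payoff. We assume the exact law of large numbers.

**Monitoring.** Throughout, $l\mapsto K_l$ is Lipschitz in total variation. With $d_H^2(P,Q):=\int(\sqrt{dP}-\sqrt{dQ})^2$, the *informativeness* of monitoring is
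$$I:=\sup_{l\ne l'}\frac{d_H^2(K_l,K_{l'})}{|l-l'|}.$$

- Monitoring is *private* if the signals $y_{it}$ are real and, given $\theta$, independent of each other and of the $x_{it}$. We then assume that the $K_l$ have densities with the monotone likelihood ratio property (MLRP), positive on a common support for $l\in(0,1)$.
- Monitoring is *public* if everyone sees $y_t=\lambda_{t-1}+\tau\varepsilon_t$, where $\tau>0$ and the $\varepsilon_t$ are independent standard normals.

**Example 1 (Word of mouth).** Each agent hears a noisy report of a random agent's action, so $K_l=(1-l)P_0+lP_1$. Signals are ordered by likelihood ratio, and reports are symmetric: some relabeling of signals exchanges $P_0$ and $P_1$. The leading case is seeing the action with probability $q$ and nothing otherwise. There $I=2q$. ◇

**Example 2 (Noisy statistic).** Each agent privately sees a draw from $K_l=N(l,\tau^2)$, with $\tau\ge1$. Here $I\le 1/(4\tau^2)$, and $I$ is of order $\tau^{-2}$. ◇

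**Limits and learning.** We assume $\eta_t\to0$. Learning is *slow* if $\sum_t\eta_t=\infty$ and, for some constant $D$, $\eta_{2t}\ge\eta_t/D$ for all $t$. This covers $\eta_t^{-2}\propto t^\beta$ for $0<\beta\le2$, and in particular iid signals. The *precise-signal limit* is $\eta_1\to0$.

Apart from monitoring, the model differs from KLU's only in having a proper prior.

## 3 Equilibrium law of motion

With monitoring there is no closed recursion for a single belief threshold. We instead derive inequalities that every path of play obeys. They need little structure, so we state them generally. Appendix A contains all proofs.

**Environments.** An *environment* consists of a random $\theta\in\Theta$, a random path $(\lambda_t)_{t\ge0}$ in $[0,1]$, and the increasing information $(\mathcal F_t)_{t\ge0}$ of a randomly drawn agent. Her action $a_t$ and monitoring signal $y_t$ are $\mathcal F_t$-measurable. With $\mathcal G_t:=\sigma(\theta,\lambda_0,\dots,\lambda_t)$, we require:

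- **(E1) Aggregation.** $\mathbb E[a_s\mid\mathcal G_t]=\lambda_s$ for $s\le t$.
- **(E2) Optimality.** For $t\ge1$, $a_t$ maximizes $\mathbb E[a\,u(\theta,\lambda_{t-1})\mid\mathcal F_t]$ over $a\in\{0,1\}$.
- **(E3) Monitoring.** Given $\mathcal F_t$ and $\mathcal G_t$, the signal $y_{t+1}$ has law $K_{\lambda_t}$.

The prior and all other information are unrestricted. Signals may be correlated, may depend on past play, and may depend on the agent's own observations. Both versions of our model are environments, with $a_0$ an independent coin of mean $\lambda_0$.

**Second looks.** A *recall rule* is a finite list of measurable functions $w_1,\dots,w_H\ge0$ of the signal, with $\sum_kw_k\le1$. On seeing $y$, the agent returns with probability $w_k(y)$ to the action she took $k$ periods before her latest one. Otherwise she repeats her latest action.

Put $W_k(l):=\int w_k\,dK_l$. The rule is *admissible* if
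$$\sum_k k^2L_k<1,\qquad L_k:=\|W_k\|_\infty+U\,\mathrm{Lip}(W_k).$$
An admissible rule defines a weight $\rho:=1+\sum_kkW_k$ with values in $[1,2]$. It also defines a *weighted potential* and a *barrier*:
$$\Pi_\rho(\lambda,\theta):=\int_0^\lambda\rho(l)\,u(\theta,l)\,dl,\qquad b:=c-\frac{\int_0^1 l\rho(l)\,dl}{\int_0^1\rho(l)\,dl}.$$

The barrier is the fundamental at which an agent is indifferent if her belief about the aggregate has density proportional to $\rho$. The rule that never goes back has $\rho=1$. It gives the usual potential, the uniform (Laplacian) belief, and $b=\theta^*$.

**Lemma 1 (Weighted potentials).** *In every environment, for every admissible rule and every $s\ge0$,*
$$\liminf_{t\to\infty}\mathbb E\,\Pi_\rho(\lambda_t,\theta)\ \ge\ \mathbb E\,\Pi_\rho(\lambda_s,\theta).$$

Admissible rules form a convex set, so the barriers form an interval containing $\theta^*$. Define the *friction* $\kappa$ as the distance from $\theta^*$ to the nearer endpoint of this interval. It depends only on $K$ and $U$.

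Call monitoring *informative* if $\mathbb E[l\mid y]$ is not constant when $l$ is uniform on $[0,1]$ and $y\sim K_l$. Under MLRP this just says that $K_l$ varies with $l$.

**Proposition 1.** *If monitoring is informative, then $\kappa>0$. In Examples 1 and 2,*
$$\kappa\ge\frac{\sqrt I}{324(1+U)}.$$

## 4 Characterization of limit play

We begin with private monitoring. Take $\lambda_0\le1/2$; the other case follows by relabeling the actions. The best response to initial play has threshold $c-\lambda_0=\theta^*+d$, where $d:=1/2-\lambda_0$. Contagion pushes this threshold down toward $\theta^*$.

**Theorem 1 (Private monitoring).** *There is a limit threshold $\mu^*_\infty$ such that $\lambda_t(\theta)\to\mathbf 1\{\theta>\mu^*_\infty\}$ for all $\theta\neq\mu^*_\infty$. Moreover:*

*(i) For every learning process,*
$$\min\{d,\kappa\}-C\eta_1^{1/4}\ \le\ \mu_\infty^*-\theta^*\ \le\ d+C\eta_1^{1/4}.$$

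*(ii) If learning is slow,*
$$\mu^*_\infty-\theta^*\ \le\ C\sqrt I+C\eta_1^{1/4}.$$

*The constant $C$ depends only on $g$, $c$, $\lambda_0$ and, in (ii), $D$.*

Part (i) says that slow learning no longer erases history. In the precise-signal limit, at any fundamental within $\kappa$ of $\theta^*$, low enough initial play leads to the safe action and high enough initial play leads to the risky one. Part (ii) says that contagion still works outside a band of width of order $\sqrt I$.

**Corollary 1.** *Fix $\lambda_0<1/2$ and $D$, and consider slow learning and private monitoring in the precise-signal limit.*

*(i) Limit play is risk dominant if and only if monitoring is uninformative.*

*(ii) In Examples 1 and 2, the interval on which the non-risk-dominant action is played has length between two positive constant multiples of $\sqrt I$.*

For example, suppose a period lasts $\Delta$ units of time and agents meet others at rate $r$. The band then has width of order $\sqrt{r\Delta}$. The length of the lag, which leaves KLU's dichotomy unchanged, now sets the size of hysteresis.

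**Intuition for Theorem 1.** Fix a fundamental at which the population moves from safe to risky over about $T$ periods. The advantage $\theta-\theta^*$ of the risky action must cover two costs.

The first is the lag. A switcher has a uniform rank among switchers, but those who switch at the same date do not yet count toward her payoff. This costs about $1/T$. The second is scrutiny. During the transition she gathers information of order $IT$ about her rank, and those who learn that they are early prefer to wait. This costs about $IT$.

A fast transition is too abrupt, and a slow one is noticed. The sum of the two costs is smallest at $T\approx I^{-1/2}$, where it is of order $\sqrt I$.

**Public monitoring.** One might expect a weak public signal to act like a weak private one. It does not.

**Theorem 2 (Public monitoring).** *Fix any $\tau>0$, $\lambda_0\in(0,1)$ and $\epsilon>0$. There is a constant $B$, independent of the learning process, with the following property. If $|\theta-(c-\lambda_0)|\ge2B\eta_1$, then with probability at least $1-\epsilon$ given $\theta$,*
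$$\big|\lambda_t-\mathbf 1\{\theta>c-\lambda_0\}\big|\ \le\ \Phi\!\left(-\frac{|\theta-(c-\lambda_0)|}{2\eta_t}\right)\qquad\text{for all }t\ge1 .$$

In the precise-signal limit, play is thus the best response to initial play at every date. Neither risk dominance nor the speed of learning has any role. The proof does not use $\eta_t\to0$, so it also covers the one-time signal of a static global game. The constant $B$ depends on $\tau$, and the order of limits matters: the noise in the public signal is arbitrary but fixed.

**Intuition for Theorem 2.** Private observation errors average out across agents, while public ones do not. Each time the margin of contagion reaches new fundamentals, there is a fixed chance of a very low public reading. Such a reading makes everyone believe that fundamentals just behind the margin are far less likely than those just ahead of it. The marginal agent then no longer has a uniform rank, and contagion halts. Later readings tend to confirm this belief.

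To travel a fixed distance, contagion must survive a number of such trials of order at least $1/\eta_1$. When $\eta_1$ is small, it almost certainly fails one.

## 5 Contagion under arbitrary information

Gaussian signals are only one way to build a chain of higher-order beliefs. Our next result shows that no other chain can cross the band.

**Theorem 3.** *In every environment, for every $s\ge0$ and every $b$ with $|b-\theta^*|<\kappa$,*
$$\limsup_{t\to\infty}\ \mathbb E\Big[|\theta-b|\,\big|\lambda_t-\mathbf 1\{\theta>b\}\big|\Big]\ \le\ 2U\ \mathbb E\big|\lambda_s-\mathbf 1\{\theta>b\}\big|.$$

Every threshold in the band is therefore stable, with a bound that is uniform over priors and information structures. In Examples 1 and 2 the radius is of the best possible order. By Theorem 1(ii), Gaussian contagion passes through thresholds at a distance greater than $C\sqrt I$ and keeps going.

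**Corollary 2 (Both equilibria are robust).** *Let $|\theta_0-\theta^*|<\kappa$, and let $a\in\{0,1\}$ be either action. In every environment with $\mathbb P(\theta\neq\theta_0)\le\epsilon$ and $\mathbb E|\lambda_0-a|\le\epsilon$,*
$$\limsup_{t\to\infty}\mathbb E|\lambda_t-a|\ \le\ \left(1+\frac{4U}{\kappa-|\theta_0-\theta^*|}\right)\epsilon .$$

Suppose the risky action is optimal once a share $p=c-\theta_0$ takes it. In the static theory, a rare event can infect all types whenever $p<1/2$. With monitoring, infection requires $p\le1/2-\kappa$.

**Many actions.** The argument does not need two actions or an order on actions. Suppose action $a\in\{1,\dots,n\}$ earns $(A\lambda_{t-1})_a$, where $\lambda_{t-1}$ is now the distribution of actions. The matrix $A$ is symmetric, has entries in $[-1,1]$, and satisfies
$$x^\top Ax\ge\delta|x|^2\quad\text{whenever}\quad\textstyle\sum_ax_a=0,$$
for some $\delta>0$. Competition among networked products is an example. The potential of coordinating on $a$ is $A_{aa}/2$.

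Environments are defined as before, except that a random set of agents may know themselves to be committed to their initial actions. Monitoring reveals a draw from $\lambda_{t-1}$ with probability $q>0$.

**Proposition 2.** *There are $k_0,C>0$, depending only on $\delta$ and $n$, such that if $A_{11}\ge\max_aA_{aa}-k_0\sqrt q$, then in every environment*
$$\limsup_{t\to\infty}\mathbb P(a_t\ne1)\le\frac{C}{\sqrt q}\,\mathbb P(a_0\neq1).$$

## 6 Concluding Remarks

When agents can see one another, the speed at which they learn about fundamentals no longer settles whether history matters. What they see, and whether they see it together, matters as well. With no monitoring, slow learning selects the risk-dominant action. Private monitoring opens a band of hysteresis that follows a square-root law. Public monitoring gives history the entire region of multiplicity.

Two questions remain. Theorem 1 identifies the order of the band but not its leading constant. Theorem 2 uses a one-dimensional fundamental and unbounded public noise. For public signals with bounded likelihood ratios, Theorem 3 gives a lower bound on hysteresis, and we have no matching upper bound.

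## Appendix A: Omitted proofs

Section A.1 treats general environments. Sections A.2 and A.3 prove the two parts of Theorem 1, which with Proposition 1 imply Corollary 1. Sections A.4 and A.5 prove Theorem 2 and Proposition 2. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. The constant $C$ may change from line to line.

### A.1 Lemma 1, Proposition 1 and Theorem 3

**Proof of Lemma 1.** For $r<s$, redefine $a_r:=a_s$ and $\lambda_r:=\lambda_s$. Suppress $\theta$. Put $f_k:=W_ku$, $F_k(\lambda):=\int_0^\lambda f_k$ and $\Pi(\lambda):=\int_0^\lambda u$. Then $\Pi_\rho=\Pi+\sum_kkF_k$, and $f_k$ is $L_k$-Lipschitz.

Fix $t\ge s$. At date $t+1$ the agent could choose the risky action with probability
$$a_t-\sum_kw_k(y_{t+1})(a_t-a_{t-k}).$$
By (E2) this does no better than $a_{t+1}$. Using (E3) and then (E1),
$$\mathbb E\Big[(\lambda_{t+1}-\lambda_t)\,u(\lambda_t)+\sum_k(\lambda_t-\lambda_{t-k})f_k(\lambda_t)\Big]\ge0. \tag{1}$$
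Taylor's theorem gives
$$(\lambda_{t+1}-\lambda_t)u(\lambda_t)=\Pi(\lambda_{t+1})-\Pi(\lambda_t)-\tfrac12(\lambda_{t+1}-\lambda_t)^2,$$
$$(\lambda_t-\lambda_{t-k})f_k(\lambda_t)\le F_k(\lambda_t)-F_k(\lambda_{t-k})+\tfrac{L_k}2(\lambda_t-\lambda_{t-k})^2 .$$

Sum (1) over $t=s,\dots,T-1$. By Cauchy–Schwarz, $\sum_t(\lambda_t-\lambda_{t-k})^2\le k^2\sum_t(\lambda_{t+1}-\lambda_t)^2$. Hence
$$\mathbb E\Big[\Pi(\lambda_T)+\sum_k\sum_{j=1}^kF_k(\lambda_{T-j})\Big]-\mathbb E\,\Pi_\rho(\lambda_s)\ \ge\ \frac{1-\sum_kk^2L_k}{2}\sum_{t=s}^{T-1}\mathbb E(\lambda_{t+1}-\lambda_t)^2 .$$
The left side is bounded in $T$, so $\mathbb E(\lambda_{t+1}-\lambda_t)^2\to0$. The first expectation therefore equals $\mathbb E\,\Pi_\rho(\lambda_T)+o(1)$. The right side is nonnegative, and the lemma follows. ∎

**Proof of Proposition 1.** Let $l$ be uniform, let $y\sim K_l$, and put $m(y):=\mathbb E[l\mid y]$. For an admissible rule,
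$$b-\theta^*=\frac{1}{\int\rho}\ \mathbb E\Big[\sum_kkw_k(y)\big(\tfrac12-m(y)\big)\Big],\qquad 1\le\textstyle\int\rho\le2. \tag{2}$$
For small $\alpha>0$, the rule $w_1=\alpha\mathbf 1\{m<1/2\}$ is admissible. It has $b>\theta^*$ if monitoring is informative. Reversing the inequality in the indicator gives $b<\theta^*$. So $\kappa>0$.

The examples are symmetric, so it suffices to bound the upper endpoint. Put $\alpha:=1/(9(1+U))$.

*Example 1.* Let $p_0,p_1$ be the densities of $P_0,P_1$, and put $J:=\int(p_1-p_0)^2/(p_0+p_1)$. We may assume $J>0$. The densities of $K_l$ and $K_{l'}$ differ by $(l-l')(p_1-p_0)$, and their sum is at least $|l-l'|(p_0+p_1)$. Hence $I\le J$.

A direct computation gives $m-\frac12=(p_1-p_0)/(6(p_0+p_1))$. By symmetry, $\xi:=(\frac12-m)^+$ has second moment $\varsigma^2:=J/144$. Let $w_k(y):=\alpha\mathbf 1\{\lceil\xi(y)/\varsigma\rceil=k\}$ for $k\ge1$. Only finitely many of these are nonzero.

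Each $W_k$ is affine and nonnegative, so $L_k\le2(1+U)\int W_k$. Thus
$$\sum_kk^2L_k\le2(1+U)\,\alpha\,\mathbb E(\xi/\varsigma+1)^2\le8(1+U)\alpha<1 .$$
By (2), $b-\theta^*\ge\alpha\varsigma/2\ge\alpha\sqrt I/24$.

*Example 2.* Take $w_1=\alpha\mathbf 1\{y<1/2\}$. Then $W_1(l)=\alpha\Phi((\frac12-l)/\tau)$, and the rule is admissible. Since $\varphi(1/2)>1/3$, we have $\int(\frac12-l)W_1(l)\,dl\ge\alpha/(36\tau)$. Hence $b-\theta^*\ge\alpha/(72\tau)\ge\alpha\sqrt I/36$. ∎

**Proof of Theorem 3.** Take an admissible rule with barrier $b$. Define the loss
$$\ell(\lambda,\theta):=\Pi_\rho(\mathbf 1\{\theta>b\},\theta)-\Pi_\rho(\lambda,\theta).$$
Write $u(\theta,l)=(\theta-b)+(l-\bar l)$, where $\bar l:=c-b$ is the $\rho$-weighted mean of $l$. For every $\lambda$,
$$\int_0^\lambda\rho(l)(\bar l-l)\,dl=\int_\lambda^1\rho(l)(l-\bar l)\,dl\ge0.$$
Together with $1\le\rho\le2$, this gives
$$|\theta-b|\,\big|\lambda-\mathbf 1\{\theta>b\}\big|\ \le\ \ell(\lambda,\theta)\ \le\ 2U\big|\lambda-\mathbf 1\{\theta>b\}\big| .$$
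Lemma 1 says that $\limsup_t\mathbb E\,\ell(\lambda_t,\theta)\le\mathbb E\,\ell(\lambda_s,\theta)$. ∎

For Corollary 2 with $a=0$, take $b\in(\theta_0,\theta^*+\kappa)$ and $s=0$. The right side in Theorem 3 is at most $4U\epsilon$. Hence $\limsup_t\mathbb E\lambda_t\le\epsilon+4U\epsilon/(b-\theta_0)$. Now let $b\uparrow\theta^*+\kappa$. The case $a=1$ is symmetric.

### A.2 Theorem 1(i)

**Step 1: Monotonicity.** We claim that each $\lambda_t$ is a nondecreasing function from $\Theta$ to $(0,1)$. Suppose this holds before date $t$. Then $u_t(\theta):=u(\theta,\lambda_{t-1}(\theta))$ is strictly increasing. It changes sign at a point $z_t\in[c-1,c]$, and $|u_t(\theta)|\ge|\theta-z_t|$. Note that $z_1=c-\lambda_0$.

Given $\theta$, the variables $\mu_{it},y_{i1},\dots,y_{it}$ are independent, and each has MLRP in $\theta$. The likelihood is positive on $\Theta$, and $\Theta$ contains both dominance regions. So the agent chooses the risky action when $\mu_{it}$ exceeds a finite cutoff, and this cutoff is nonincreasing in her monitoring signals. Ties have probability zero. The claim follows, and play is uniquely determined.

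**Step 2: Play is nearly a step function.** The agent does at least as well as under the rule $\mathbf 1\{\mu_{it}>z_t\}$. That rule differs from $\mathbf 1\{\theta>z_t\}$ with probability at most $C\eta_t$. Therefore
$$\int_\Theta|\theta-z_t|\,\big|\lambda_t(\theta)-\mathbf 1\{\theta>z_t\}\big|\,d\theta\le C\eta_t. \tag{3}$$
Splitting the integral at $|\theta-z_t|=\sqrt{\eta_t}$ gives
$$\int_\Theta\big|\lambda_t-\mathbf 1\{\theta>z_t\}\big|\,d\theta\le C\sqrt{\eta_t}.\tag{4}$$

If $z_{t+1}<\theta<z_t$, then $\lambda_t(\theta)>c-\theta\ge z_t-\theta$. If $z_t<\theta<z_{t+1}$, then similarly $1-\lambda_t(\theta)>\theta-z_t$. Inserting these bounds in (3) gives
$$|z_{t+1}-z_t|\le C\eta_t^{1/3}.\tag{5}$$

**Step 3: Barriers.** For a barrier $b$, put $G_b(z):=\int_b^z(\theta-b)g(\theta)\,d\theta$. This lies between two positive constant multiples of $(z-b)^2$.

The step function at $z$ has expected loss $G_b(z)\int\rho$, where the loss is that of Section A.1. By Lemma 1 and (4), for all $s\ge1$,
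$$\limsup_{t\to\infty}G_b(z_t)\le G_b(z_s)+C\sqrt{\eta_s}, \tag{6}$$
with $C$ independent of $b$.

Take $b=\theta^*$. Since $\eta_s\to0$, (6) shows that $G_{\theta^*}(z_t)$ converges. Each level set of $G_{\theta^*}$ has at most two points, so by (5) the sequence $z_t$ converges. Call its limit $\mu^*_\infty$. By (4) and monotonicity, $\lambda_t(\theta)\to\mathbf 1\{\theta>\mu_\infty^*\}$ for $\theta\ne\mu_\infty^*$.

For the bounds we may assume $\eta_1\le1$. Suppose $z_s\ge b>z_{s+1}$ for some barrier $b$ and date $s$. Then (5) and (6) give
$$|\mu^*_\infty-b|\le C\eta_1^{1/4}.\tag{7}$$
So every barrier $b\le z_1$ satisfies $\mu^*_\infty\ge b-C\eta_1^{1/4}$: either it is never crossed, or (7) applies. Letting $b$ approach $\theta^*+\min\{d,\kappa\}$ gives the lower bound in (i).

For the upper bound we show that, for every $z\in[\theta^*,c]$,
$$z_s\le z\ \text{ for some }s\quad\Longrightarrow\quad\mu_\infty^*\le z+C\eta_1^{1/4}.\tag{8}$$
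If $z_s<\theta^*$, the barrier $\theta^*$ has been crossed and (7) applies. Otherwise (6) gives $G_{\theta^*}(\mu_\infty^*)\le G_{\theta^*}(z)+C\sqrt{\eta_1}$. When $\mu^*_\infty>z$, the difference $G_{\theta^*}(\mu_\infty^*)-G_{\theta^*}(z)$ is at least a constant times $(\mu^*_\infty-z)^2$. This proves (8). Taking $s=1$ and $z=c-\lambda_0$ completes (i). ∎

### A.3 Theorem 1(ii)

We show that play keeps a nearly Gaussian shape while the margin moves fast enough, and that a nearly Gaussian shape keeps it moving.

Extend each $\lambda_t$, $t\geq1$, by $0$ to the left of $\Theta$ and by $1$ to the right. Put $m_1:=c-\lambda_0$. For $t\ge2$, let $m_t\in[c-1,c]$ be the unique solution of
$$m_t+\int\lambda_{t-1}(m_t+\eta_tx)\,\varphi(x)\,dx=c .$$
With $\omega(x):=e^{-|x|}/2$, measure the departure from Gaussian shape by
$$e_t:=\int\big|\lambda_t(m_t+\eta_tx)-\Phi(x)\big|\,\omega(x)\,dx .$$

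Set $\gamma:=C_*(\sqrt I+\eta_1)$. We will choose a small constant $\epsilon$ and then a large constant $C_*$. The other constants below do not depend on these two. If $\gamma>d$, part (i) gives the result. So assume $\gamma\le d\le1/2$, which also makes $\eta_1\le1/(2C_*)$ small.

**Claim.** *If $m_s\ge\theta^*+\gamma$ for all $s<t$, then $e_t\le\epsilon\gamma$.*

We argue by induction. At $t=1$ monitoring carries no information. Near $m_1$ the posterior mean is $\mu_{i1}+O(\eta_1^2)$, so the cutoff is $m_1+O(\eta_1^2)$. Hence $e_1\le C\eta_1\le\epsilon\gamma$ for large $C_*$.

Now let $t\ge2$, and suppose $e_s\le\epsilon\gamma$ and $m_s\ge\theta^*+\gamma$ for all $s<t$.

**Step 1: The margin moves.** Define $C_1$ by $\Phi(-C_1/\sqrt2)=\lambda_0/2$. We show that
$$\tfrac12\gamma\eta_s\le m_s-m_{s+1}\le C_1\eta_s\qquad(s<t).\tag{9}$$
Put $\varrho:=\eta_{s+1}/\eta_s\in[1/D,1]$. For $m=m_s-r\eta_s$ with $0\le r\le C_1$,
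$$m-c+\int\lambda_s(m+\eta_{s+1}x)\varphi(x)\,dx=m-c+\Phi\Big(\frac{-r}{\sqrt{1+\varrho^2}}\Big)+O(e_s),$$
because the relevant Gaussian density is at most $C\omega$.

At $r=\gamma/2$ this expression is at least $\gamma(1-\frac14-\frac15-C\epsilon)$, which is positive for small $\epsilon$. By induction on $s$ we have $m_s\le m_1$. So at $r=C_1$ the expression is at most $-\lambda_0/2+C\epsilon$, which is negative. It is increasing in $m$ and vanishes at $m_{s+1}$, which proves (9).

**Step 2: Few agents run ahead of the margin.** We show that
$$\lambda_s(m_s-r\eta_s)\le Ce^{-r}\qquad(1\le s<t,\ r\in\mathbb R).\tag{10}$$
For $s=1$ this follows from the location of the cutoff. For $s\ge2$, monotonicity and the bound on $e_{s-1}$ give
$$\lambda_{s-1}\big(m_{s-1}-(C_1+1)\eta_{s-1}\big)\le\Phi(-C_1)+C\epsilon\le\tfrac34\lambda_0 .$$
Put $\theta':=m_s-D(C_1+1)\eta_s$. This lies below the point just displayed, and below $c-\lambda_0$. Hence $u_s\le-\lambda_0/4$ to the left of $\theta'$.

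For $r\ge0$, let $E$ be the event $\{\mu_{is}\le\theta'-r\eta_s\}$. The agent knows whether $E$ holds, so optimality gives $\mathbb E[a_{is}u_s\mathbf 1_E]\ge0$. Therefore
$$\tfrac14\lambda_0\,\mathbb P(\theta\le\theta',\,a_{is}=1,\,E)\le U\,\mathbb P(\theta>\theta',\,E)\le C\eta_se^{-r^2/2}.$$
For $\theta\in[\theta'-(2r+1)\eta_s,\ \theta'-2r\eta_s]$, the event $E$ fails with probability at most $\Phi(-r)$. Averaging over this interval and using monotonicity gives
$$\lambda_s\big(\theta'-(2r+1)\eta_s\big)\le Ce^{-r^2/2}.$$
If the left endpoint lies outside $\Theta$, this bound is trivial. It implies (10).

**Step 3: Monitoring has revealed little near the margin.** Let $P_x$ be the law of the monitoring history $Y=(y_{i1},\dots,y_{it})$ at $\theta=m_t+\eta_tx$. Outside $\Theta$, define it using the extended functions $\lambda_s$.

Squared Hellinger distance is subadditive over independent coordinates. With $\bar x:=\max\{|x|,|x'|\}$, monotonicity gives
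$$d_H^2(P_x,P_{x'})\le I\sum_{s=1}^{t-1}\lambda_s(m_t+\eta_t\bar x).$$
By (9) and $\eta_{2s}\ge\eta_s/D$,
$$m_s-m_t\ge\frac{\gamma}{2D}\min\{t-s,s\}\,\eta_s.$$
So (10) yields
$$d_H^2(P_x,P_{x'})\le2I\sum_{j\ge1}\min\{1,Ce^{\bar x-\gamma j/(2D)}\}\le C(1+\bar x)\frac I\gamma .$$

Put $Q:=\int P_x\,\omega(x)\,dx$ and $L_x:=dP_x/dQ$. Define
$$\Delta(Y):=\eta_t+\int|L_x-1|\,\omega(x)\,dx\le3.$$
Since $\int L_x\omega=1$, Cauchy–Schwarz gives $(\int|L_x-1|\omega)^2\le4\int(\sqrt{L_x}-1)^2\omega$. By convexity of $d_H^2$,
$$\mathbb E_Q\Delta^2\le2\eta_t^2+8\iint d_H^2(P_x,P_{x'})\,\omega(x)\omega(x')\,dx\,dx'\le C\Big(\frac I\gamma+\eta_t^2\Big).\tag{11}$$

**Step 4: Monitoring affects aggregate play only at second order.** Put $\tilde u(x):=u_t(m_t+\eta_tx)$. Put $\tilde g(x):=g(m_t+\eta_tx)/g(m_t)$, extended by zero outside $\Theta$. Then
$$|\tilde u|\le C(1+|x|),\qquad|\tilde u\tilde g|\le C,\qquad|\tilde g-1|\le C\eta_t|x|.$$
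An agent with $\mu_{it}=m_t+\eta_tv$ chooses the risky action when
$$\Psi(v,Y):=\int\varphi(x-v)\,\tilde u(x)\,\tilde g(x)\,L_x(Y)\,dx$$
is positive. By Section A.2, this happens when $v$ exceeds a cutoff $v^*(Y)$.

Let $\Psi_0(v):=\int\varphi(x-v)\tilde u(x)\,dx$ and $R:=\Psi-\Psi_0$. By the definition of $m_t$, $\Psi_0(0)=0$.

By (9) and the bound on $e_{t-1}$, the function $\lambda_{t-1}$ rises by at least $1/2$ within distance $C\eta_t$ of $m_t$. So for $|v|\le1$, the derivative $\Psi_0'(v)=\int\varphi(x-v)\,d\tilde u(x)$ is bounded below by a positive constant. On the same range,
$$|\Psi_0''|\le C,\qquad|R|+|\partial_vR|\le C\Delta .$$
Also $|\mathbb E_QR(0,Y)|\le C\eta_t$, because $\mathbb E_QL_x=1$.

When $\Delta$ is below a small constant, these bounds give $|v^*|\le C\Delta$ and $v^*=-R(0,Y)/\Psi_0'(0)+O(\Delta^2)$. Hence $X_x:=\Phi(x-v^*)-\Phi(x)$ satisfies, uniformly in $x$,
$$|X_x|\le C\Delta,\qquad X_x=\frac{\varphi(x)R(0,Y)}{\Psi_0'(0)}+O(\Delta^2).$$
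When $\Delta$ is above that constant, both statements hold trivially, since all terms are bounded.

For $m_t+\eta_tx\in\Theta$,
$$\lambda_t(m_t+\eta_tx)-\Phi(x)=\mathbb E_Q[L_xX_x]=\mathbb E_Q[(L_x-1)X_x]+\mathbb E_QX_x .$$
Take absolute values and integrate against $\omega$. The first term contributes at most $C\,\mathbb E_Q\Delta^2$. The second contributes at most $C(\eta_t+\mathbb E_Q\Delta^2)$. Points outside $\Theta$ have $\omega$-mass at most $C\eta_t$. By (11),
$$e_t\le C(I/\gamma+\eta_1),$$
which is at most $\epsilon\gamma$ for large $C_*$. This proves the claim.

**Step 5: Conclusion.** Since $\sum_s\eta_s=\infty$, (9) shows that there is a first date $t$ with $m_t<\theta^*+\gamma$. The claim applies at this date and gives $\lambda_t(m_t+2\eta_t)\ge3/4$. Hence $z_{t+1}\le\theta^*+\gamma+2\eta_1$. Now (8) gives the result. ∎

### A.4 Theorem 2

By symmetry, consider a true state $\theta_0<c-\lambda_0$. All probabilities are conditional on $\theta_0$. We may assume $\epsilon\le1/2$. We may also assume that $\eta_1$ is small, since otherwise the statement is vacuous for large $B$. Constants may depend on $g$, $c$, $\lambda_0$ and $\tau$.

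Let $\pi_t$ be the density of $\theta$ given $y_1,\dots,y_t$. By induction and the MLRP of the Gaussian, agents use a common cutoff $\mu_t^*$ that depends on the public history. Thus $\lambda_t(\theta)=\Phi((\theta-\mu_t^*)/\eta_t)$.

Define $\nu>0$ by $\Phi(-\nu)=\lambda_0/2$, and put
$$s_t:=\min\{c-\lambda_0,\ \mu_t^*-\nu\eta_t\}.$$
Then
$$u(\theta,\lambda_t(\theta))\le-\lambda_0/2\qquad\text{for }\theta\le s_t.\tag{12}$$
Since $\mu_1^*=c-\lambda_0+O(\eta_1^2)$, we have $s_1\ge b_0:=c-\lambda_0-(\nu+1)\eta_1$.

**Step 1: Scales.** For $k\ge0$, define
$$h_k:=2^{-k}\eta_1,\qquad T_k:=\{t\ge2:\ h_k/2<\eta_t\le h_k\}.$$
Each $T_k$ is a set of consecutive dates, possibly empty or infinite. With a large constant $C_2$ chosen below, put
$$\epsilon_k:=\frac{\epsilon}{(k+1)^2},\qquad N_k:=\big\lceil\exp\big(C_2\log^2(1/\epsilon_k)\big)\big\rceil,\qquad b_{k+1}:=b_k-N_kh_k .$$
The constant $B:=\nu+3+\sum_kN_k2^{-k}$ is finite. Assume $\theta_0\le c-\lambda_0-2B\eta_1$.

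Let $E_k$ be the event that $s_t\ge b_k$ at date $1$ and at all dates in $T_0,\dots,T_{k-1}$, but $s_t<b_{k+1}$ for some $t\in T_k$. We will show that $\mathbb P(E_k)\le C\epsilon_k$.

This suffices. Outside an event of probability at most $C\epsilon$, we then have $\mu_t^*\ge s_t\ge c-\lambda_0-B\eta_1$ for all $t$. This is the stated bound on $\lambda_t(\theta_0)$, after rescaling $\epsilon$.

Fix $k$, and write $h=h_k$ and $N=N_k$. Define sites $z^j:=b_k-jh$ and the position $j_t:=\min\{j\ge0:z^j\le s_t\}$. For $0\le j\le N$, define the public odds across site $j$ by
$$Z^j_t:=\frac{\int_{\theta>z^j}e^{-(\theta-z^j)/h}\,\pi_t(\theta)\,d\theta}{\int_{z^j-2h}^{z^j-h}\pi_t(\theta)\,d\theta}.$$
The interval in the denominator lies in $\Theta$ and above $\theta_0$. Since $\pi_1=g$, we have $Z^j_1\le C$.

**Step 2: The odds are supermartingales.** By Bayes' rule, $Z^j_{t+1}/Z^j_t=f_+(y_{t+1})/f_-(y_{t+1})$. Here $f_+$ and $f_-$ are mixtures of $N(l,\tau^2)$ densities. The means in $f_+$ are at least $\lambda_t(z^j)$, and those in $f_-$ lie in $[\lambda_t(\theta_0),\lambda_t(z^j)]$.

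So $f_+/f_-$ is increasing, and $f_-$ stochastically dominates the true law of $y_{t+1}$. The conditional expectation of the ratio is therefore at most $\int(f_+/f_-)f_-=1$.

We use Ville's inequality: a nonnegative supermartingale started at $Z$ ever exceeds $x$ with probability at most $Z/x$. In particular, $\bar Z^j:=\sup_tZ^j_t$ satisfies $\mathbb P(\bar Z^j>x)\le C/x$.

**Step 3: How the odds control the margin.** There are constants $C_3$, $\zeta\in(0,1)$ and $c_0>0$ such that:

- (a) If $t+1\in T_k$ and $j_t\le j\le N$, then $j_{t+1}\le j+r_j$, where $r_j:=C_3+\log^+\bar Z^j$.
- (b) If in addition $Z^j_{t+1}\le\zeta$, then $j_{t+1}\le j$.
- (c) If $t\in T_k$, $1\le j_t=j\le N$ and $y_{t+1}\le0$, then $Z^j_{t+1}\le Z^j_t\exp(c_0y_{t+1}/\tau^2)$.

For (a) and (b), write $z=z^j$ and $\eta=\eta_{t+1}\in(h/2,h]$. By (12), an agent with statistic $\mu$ strictly prefers the safe action if
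$$U\int_{\theta>z}\varphi\Big(\frac{\theta-\mu}\eta\Big)\pi_{t+1}\,d\theta\ <\ \frac{\lambda_0}2\int_{z-2h}^{z-h}\varphi\Big(\frac{\theta-\mu}\eta\Big)\pi_{t+1}\,d\theta.\tag{13}$$

First take $\mu=z-rh$ with $r\ge2$. The Gaussian factor at $\theta=z+xh$, $x>0$, is at most $e^{1/2-r-x}$ times its value at any point of $[z-2h,z-h]$. So (13) holds for $r=C+\log^+Z^j_{t+1}$. This gives $s_{t+1}\ge z-(r+\nu)h$ and proves (a).

Next take $\mu=z+\nu h$. The Gaussian factor is at most $Ce^{-(\theta-z)/h}$ on the left of (13), and at least $\varphi(2\nu+4)$ on the right. So (13) holds when $Z^j_{t+1}$ is below a small constant $\zeta$. This gives $s_{t+1}\ge z$ and proves (b).

For (c), $j_t=j\ge1$ implies $s_t=\mu_t^*-\nu\eta_t\in[z^j,z^j+h)$. Hence $(z^j-\mu^*_t)/\eta_t\in[-\nu-2,-\nu]$, and
$$\lambda_t(z^j)-\lambda_t(z^j-h)\ge c_0:=\varphi(\nu+3).$$
For means $l\ge l'+c_0$ with $l'\ge0$, the likelihood ratio at $y\le0$ is
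$$\exp\Big(\frac{(l-l')\big(y-(l+l')/2\big)}{\tau^2}\Big)\le e^{c_0y/\tau^2}.$$
This proves (c).

**Step 4: Crossing the sites requires many trials.** Put $\Lambda:=\epsilon_k^{-2}$. Call site $j$ *good* if $\bar Z^j\le\Lambda$. By Step 2,
$$\mathbb E\big[r_j\mathbf 1\{\bar Z^j>\Lambda\}\big]\le C(1+\log\Lambda)/\Lambda\le C\epsilon_k.$$
By Markov's inequality, outside an event of probability $C\epsilon_k$, the sum of $r_j$ over the sites that are not good is at most $N/2$.

Call $t\in T_k$ a *trial* if $1\le j_t\le N$ and $Z^{j_t}_t\le\Lambda$. On $E_k$, the position is $0$ just before $T_k$. Let $t^*$ be the first date in $T_k$ with $j_t>N$.

Consider the successive record values of the position before $t^*$, starting from $0$. By (a), each record $j$ is followed by a record at most $j+r_j$. So the sum of $r_j$ over these records exceeds $N$. Outside the exceptional event, at least $N/(2(C_3+\log\Lambda))$ of them are good.

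Each good record other than $0$ is first attained at a trial. Hence the number of trials before $t^*$ is at least
$$n:=\Big\lfloor\frac N{2(C_3+\log\Lambda)}\Big\rfloor-1.$$

**Step 5: Some trial stops contagion.** Put $M:=(\tau^2/c_0)\log(\Lambda/(\zeta\epsilon_k))$. Say that a trial at $t$ is *blocking* if $y_{t+1}\le-M$. Given the past, this has probability at least
$$\Phi\big(-(M+1)/\tau\big)\ge p:=\exp\big(-C\log^2(1/\epsilon_k)\big).$$

Let $t$ be the first blocking trial, if there is one, and let $j=j_t$. By (c), $Z^j_{t+1}\le\zeta\epsilon_k$. By Ville's inequality, $Z^j$ stays at most $\zeta$ from then on, except with probability $\epsilon_k$. In that case (b) keeps the position at most $j\le N$ for the rest of $T_k$.

So outside events of total probability $C\epsilon_k$, the event $E_k$ requires that $n$ trials occur and that the first $n$ all fail to block. This has probability at most $(1-p)^n$, which is at most $\epsilon_k$ for large $C_2$. Hence $\mathbb P(E_k)\le C\epsilon_k$. ∎

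### A.5 Proposition 2

Put $\Pi(\lambda):=\lambda^\top A\lambda/2$, and let $\lambda^1$ be the share playing action $1$. Note that $\delta\le2$. We will take $k_0\le\delta/2$.

Applying the assumption on $A$ to the difference of two unit vectors gives $A_{11}-A_{a1}\ge3\delta/4$ for $a\neq1$. So action $1$ beats every other action by at least $\delta/4$ when $\lambda^1\ge1-\delta/8$. Define
$$\psi(\lambda):=\Big(\tfrac8\delta\big(\lambda^1-1+\tfrac\delta8\big)^+\Big)^2\le\lambda^1,\qquad\zeta:=\frac{\delta^3}{512},\qquad F:=\Pi+\zeta\psi .$$
The gradient of $F$ is $L$-Lipschitz, with $L$ depending only on $\delta$ and $n$. Let $H:=\lceil q^{-1/2}\rceil$, and fix $\alpha\in(0,1/2]$ with $4\alpha L<\delta$. Set $a_r:=a_0$ and $\lambda_r:=\lambda_0$ for $r<0$.

Consider the following rule at date $t+1$ for an agent with $a_{t-H}=a$ and $a_t=a'$. She repeats $a'$, except that if she samples action $y$, she returns to $a$ with probability $\alpha\big(1-(A_{a'y}-A_{ay})/2\big)$. With $v:=(A\lambda_t)_{a'}-(A\lambda_t)_a$, optimality and (E3) give
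$$\mathbb E\big[(\lambda_{t+1}-\lambda_t)\cdot\nabla\Pi(\lambda_t)\big]+q\alpha\,\mathbb E\big[v-v^2/2\big]\ge0 .$$
Committed agents contribute zero to both terms.

We have $-v^2/2\le\zeta(\partial_{a'}\psi-\partial_a\psi)(\lambda_t)$. Indeed, the right side is negative only if $a=1\neq a'$ and $\lambda_t^1>1-\delta/8$. In that case it is at least $-\delta^2/32$, while $|v|\ge\delta/4$. By (E1),
$$\mathbb E\big[(\lambda_{t+1}-\lambda_t)\cdot\nabla\Pi(\lambda_t)+q\alpha(\lambda_t-\lambda_{t-H})\cdot\nabla F(\lambda_t)\big]\ge0 .$$

This is the analogue of (1). The first term is at most $\Pi(\lambda_{t+1})-\Pi(\lambda_t)-\frac\delta2|\lambda_{t+1}-\lambda_t|^2$, and $q\alpha LH^2<\delta$. The summation in the proof of Lemma 1 therefore gives
$$\liminf_t\mathbb E\tilde\Pi(\lambda_t)\ge\mathbb E\tilde\Pi(\lambda_0),\qquad\tilde\Pi:=\Pi+\chi F,\quad\chi:=q\alpha H\in[\alpha\sqrt q,1].$$

Let $k_0:=\min\{\delta,\alpha\zeta\}/2$, and let $\mathbf e_1$ denote coordination on action $1$. Convexity of $\Pi$ on the simplex gives $\Pi(\lambda)\le\Pi(\mathbf e_1)+(1-\lambda^1)k_0\sqrt q/2$. Since $\psi\le\lambda^1$ and $\psi(\mathbf e_1)=1$,
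$$\tfrac12\alpha\zeta\sqrt q\,(1-\lambda^1)\ \le\ \tilde\Pi(\mathbf e_1)-\tilde\Pi(\lambda)\ \le\ C(1-\lambda^1).$$
Taking expectations at dates $t$ and $0$ proves the proposition. ∎
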